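\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\Z{\mathbb{Z}}
\def\Sig{\Sigma}
\def\vp{\varphi}
\def\bd{\partial}
\def\x{\times}
\def\sm{\setminus}
\def\la{\langle}
\def\ra{\rangle}
\def\bm{{\bf m}}
\def\Mod{\operatorname{Mod}}
\def\id{\operatorname{id}}
\def\E{\mathcal{E}}
\def\tE{\widetilde{\mathcal{E}}}

\begin{document}

\title[Diffeomorphisms within the Fintushel--Stern families]{Diffeomorphisms between simply connected $4$-manifolds with the same Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Once two homeomorphic $4$-manifolds are known to have the same Seiberg--Witten invariants, there are few ways either to tell them apart or to identify them. Fintushel and Stern \cite{FS} gave three constructions of simply connected families of this kind, and expected the members of each family to be distinct. In this paper we classify the manifolds of their third construction for all $n\ge2$, and find that homeomorphic members are always diffeomorphic. We also disprove their conjecture about the second construction.

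Let $K$ be a fibered knot of genus $g$. The knot surgery manifold $E(n)_K$ of \cite{KL4M} has a Lefschetz fibration of genus $2g+n-1$. The third family consists of the fiber sums $Y(n;K_1,K_2)$ of two such fibrations, where $K_1$ and $K_2$ have the same genus. For $g\ge2$ there are infinitely many choices of knots, and some coincidences are known. Yun \cite{Y} found diffeomorphic examples in which one of the two knots is held fixed. Park and Yun \cite{PY} treated the case where $n=g=2$ and $K_1,K_2$ are adjacent Kanenobu knots. These results come from calculations with explicit monodromy factorizations.

Our main result, Theorem~\ref{main}, puts no condition on the knots or on the identification of the fibers. \emph{For each $n\ge2$ and $g\ge1$, the manifolds $Y(n;K_1,K_2)$ have exactly one diffeomorphism type if $n$ is odd. They have exactly two if $n$ is even, one spin and one not.}

The local tools are not new. Akhmedov and Katzarkov \cite{AK} recently showed that the homeomorphic pairs of Horikawa surfaces are diffeomorphic. They factor a change of gluing into two torus twists, and extend one over each summand by a lemma of Gompf \cite{G}. The disk needed for this is the capped graph of a map between planar surfaces. We recall their method in \S2. What we add is a way of using it without knowing anything about the monodromy of $K$ except that $\pi_1(S^3)=1$. In \S3 we show that every mapping class of the fiber extends over $E(n)_K$; that is, the fiber is flexible in the sense of Hirose and Yasuhara \cite{HY}. (For flexibility of algebraic curves, see \cite{LL}.) The classification follows in \S4.

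There are two further results. Lee and Serv\'an \cite{LS} found infinitely many Lefschetz fibrations of one genus on blowups of irrational ruled surfaces. In \S5 we show that this happens, in every genus $\ge3$, on a simply connected minimal surface of general type. In \S6 we show that the manifolds $Z'_{1,g,L}(X,C;\bm)$ of the second construction, which were conjectured in \cite{FS} to be pairwise distinct, do not depend on $L$. When $X$ is the elliptic surface used in \cite{FS} and $\bm={\bf 0}$, we identify them with the manifolds of the first construction, answering a question raised there.

Our methods do not settle the case $n=1$, the dependence of $Z'_{1,g,L}(X,C;\bm)$ on $\bm$, or the dependence of the first construction on $X$.

\section{Twisting along tori}

Let $T$ be a torus in the boundary of an oriented $4$-manifold $Q$, and let $\ell$ be an essential simple closed curve on $T$. The \emph{twist along $T$ parallel to $\ell$} is the diffeomorphism of $\bd Q$ given on a neighborhood $T\x[0,1]$ by $(p,z)\mapsto(p+\rho(z)\ell,z)$, where $\rho$ increases from $0$ to $1$. We call $\ell$ \textbf{vanishing} in $Q$ if it bounds a smoothly embedded disk of self-intersection $-1$ relative to the push-off of $\ell$ in $T$.

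\begin{lem}[Gompf \cite{G}]\label{fish}
If $\ell$ is vanishing, the twist along $T$ parallel to $\ell$ extends to a diffeomorphism of $Q$.
\end{lem}
\begin{proof}
A collar on $T\x[0,1]$, together with a neighborhood of the disk, is a fishtail neighborhood $W$. Its boundary is a torus bundle over the circle with monodromy $(x,y)\mapsto(x\pm y,y)$, where $\ell=(1,0)$. The fiberwise translations by $(\lambda\rho(z),\mp\lambda)$, $0\le\lambda\le1$, are compatible with this monodromy. They give an isotopy of $\bd W$ from the identity to the twist. So the twist extends over $W$, and then by the identity over $Q$.
\end{proof}

Fix a closed oriented surface $F$ of genus $G\ge3$, with mapping class group $\Mod(F)$. Curves on $F$ are simple and closed. We write $T_a$ for the Dehn twist about $a$, and choose the sign of the intersection form so that $T_a(b)=b+\la b,a\ra a$ in homology. Standard facts about $\Mod(F)$ can be found in \cite{FM}.

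A \textbf{block} is a compact oriented $4$-manifold $Q$ with an identification of $\bd Q$ with $S^1\x F=\bd(D^2\x F)$. Composing this identification with $\id\x f$ gives the \emph{translate} $fQ$. The block $Q_1+\dots+Q_m$ is obtained by deleting $m$ disks from $D^2$, taking the product with $F$, and gluing in the $Q_i$. This sum is commutative and associative. Let $[Q]$ be the closed manifold obtained by capping off $Q$ with $D^2\x F$. Then $[Q+Q']$ is a fiber sum of $[Q]$ and $[Q']$. It is the union of $Q$ and $Q'$ along $(t,x)\mapsto(-t,x)$.

For $\theta:F\to S^1$ and an orientation-preserving diffeomorphism $f$ of $F$, let $(\theta,f)$ be the map $(t,x)\mapsto(t+\theta(x),f(x))$ of $S^1\x F$. Up to isotopy these maps form an extension of $\Mod(F)$ by $H^1(F;\Z)$. Let $\tE(Q)$ be the subgroup of those which extend over $Q$, and let $\E(Q)$ be its image in $\Mod(F)$.

Put $s=S^1\x\{\mathrm{pt}\}$. For an oriented curve $a$ on $F$, let $a[j]$ be the curve of class $a+js$ on the torus $S^1\x a$. The map $(\theta,f)$ carries $a[j]$, together with its torus, to $f(a)[j+\theta(a)]$. The twist along $S^1\x a$ parallel to $a[j]$ is
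\[ \tau(a,j)=(j\la\,\cdot\,,a\ra,\,T_a). \]
Thus $T_a\in\E(Q)$ as soon as some $a[j]$ is vanishing. We call $a$ itself vanishing if $a[0]$ is. In that case $a$ is also vanishing in $Q+Q'$, since the disk can be extended by an annulus $(\text{arc})\x a$.

Say that a block \emph{has a section} if $s$ bounds an embedded disk of self-intersection $-1$ relative to the product framing.

\begin{lem}\label{sec}
Suppose that $Q'$ has a section.
\begin{enumerate}
\item If $c$ is nonseparating and vanishing in $Q'$, then every $c[j]$ is vanishing in $Q'$.
\item If $f\in\E(Q)$, then $[Q+fQ']$ is diffeomorphic to $[Q+Q']$.
\end{enumerate}
\end{lem}
\begin{proof}
The curve $s$ is vanishing on every torus $S^1\x b$, and the corresponding twist is $(\la\,\cdot\,,b\ra,\id)$. Hence $H^1(F;\Z)\subset\tE(Q')$. For (1), apply a class $\theta$ with $\theta(c)=j$. For (2), some $(\theta,f)$ extends over $Q$, and $(-\theta,f)$ extends to a diffeomorphism $Q'\to fQ'$. These two maps fit together.
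\end{proof}

The next lemma is the construction of \cite[Theorem 4.1]{AK}, stated for arbitrary blocks.

\begin{lem}\label{pants}
Let $P\subset F$ be a pair of pants with oriented boundary $a-c-c'$. If $c[-1]$ is vanishing in $Q$ and $c'[-1]$ is vanishing in $Q'$, then $a[-1]$ is vanishing in $Q+Q'$.
\end{lem}
\begin{proof}
Write $Q+Q'=Q\cup Q'\cup(P_0\x F)$, where $P_0$ is a disk with two holes. Choose an orientation-reversing diffeomorphism $\psi:P_0\to P$ sending the outer circle to $a$ and the inner circles to $c$ and $c'$. The boundary curves of its graph are $a[-1]$, $c[-1]$ and $c'[-1]$. The normal bundle of the graph is $\psi^*TF$, and the push-offs in the three tori are given by a vector field tangent to $\bd P$. Since $\psi$ reverses orientation, the relative Euler number is $-\chi(P)=1$. Adding the two given disks, we obtain an embedded disk of self-intersection $1-1-1=-1$.
\end{proof}

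We shall use the following observation more than once.

\begin{lem}\label{spread}
Let $\mathcal C$ be a set of curves which is invariant under the twists about its members, and let $u\in\mathcal C$. Suppose that a subgroup $\Gamma\subset\Mod(F)$ contains $T_u$, and contains $T_v$ for every $v\in\mathcal C$ meeting $u$ once. Then $T_c\in\Gamma$ whenever $c$ is joined to $u$ by a sequence in $\mathcal C$ whose consecutive terms meet once. If $\mathcal C$ consists of all nonseparating curves, then $\Gamma=\Mod(F)$.
\end{lem}
\begin{proof}
The element $T_uT_v\in\Gamma$ preserves $\mathcal C$ and takes $u$ to $v$. So the hypothesis passes from $u$ to $v$. For the last statement, take a system of Lickorish generators which includes $u$.
\end{proof}

\section{The fiber of $E(n)_K$}

Let $n\ge2$ and $g\ge0$, with $G=2g+n-1\ge3$. Let $\Sig$ be a closed surface of genus $g$, and let $z_1,\dots,z_{2n}$ lie in order along a segment in a disk $D\subset\Sig$. Let $F\to\Sig$ be the double cover which is branched at the $z_i$ and trivial outside $D$, and let $\eta$ be its deck transformation. The two copies of $\Sig\sm D$ in $F$ will be called $\Sig'$ and $\Sig''$.

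Let $V$ be the set of curves on $F$ which are preimages of embedded arcs joining two branch points and missing the others. Since $n\ge2$, they are nonseparating. The segments $[z_i,z_{i+1}]$ give a chain $c_1,\dots,c_{2n-1}$ in $V$.

The manifold $M(n,g)$ of \cite[\S6]{FS} is the minimal resolution of the quotient of $S^2\x F$ by $(\text{rotation through }\pi)\x\eta$. It fibers over $S^2$ with fiber $F$ and two singular fibers. Let $M$ be the block obtained by removing a neighborhood of a regular fiber.

\begin{lem}\label{M}
The block $M$ has a section, and every curve in $V$ is vanishing in $M$. If $h$ commutes with $\eta$, then $\id\x h$ extends over $M$.
\end{lem}
\begin{proof}
If $z$ is fixed by $\eta$, the proper transform of the image of $S^2\x\{z\}$ is a section of $M(n,g)$ of square $-1$.

Next consider an arc joining two branch points. Take the part of $M$ lying over a neighborhood of the arc, and over a disk in the base which contains one singular value and reaches the boundary. It is the resolution of $y^2=t(x^2-1)$, where $t$ is the base coordinate and the arc is $-1\le x\le1$. The resolution of an ordinary double point is diffeomorphic to its smoothing, so we may use $y^2=t(x^2-1)+\varepsilon$ instead. Now $t$ has a Lefschetz critical point whose vanishing cycle is the preimage of the arc. Its thimble is the required disk.

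Finally, after an equivariant isotopy $h$ is complex linear near the fixed points of $\eta$. Then $\id\x h$ descends to the quotient and lifts to the resolution.
\end{proof}

Let $K$ be a fibered knot of genus $g$ with monodromy $\vp$. Let $\Phi$ be the diffeomorphism of $F$ which is $\vp$ on $\Sig'$ and the identity elsewhere. It is shown in \cite[\S6]{FS} that $E(n)_K$, with its fibration, is $M(n,g)\#_\Phi M(n,g)$. So the complement of a neighborhood of a fiber in $E(n)_K$ is the block
\[ R=M+\Phi M. \]

\begin{thm}\label{flex}
$\E(R)=\Mod(F)$.
\end{thm}
\begin{proof}
Put $u=c_1$. It belongs to both $V$ and $\Phi V$. Let $\Gamma$ be the group generated by the twists $T_c$, $c\in V$, and by the twists $T_a$ such that $a$, a copy of $u$, and a copy of some $c\in V$ bound a pair of pants. Apply Lemmas~\ref{sec}(1) and~\ref{pants}, using $c$ in the block $M$ and $u$ in the block $\Phi M$. This gives $\Gamma\subset\E(R)$. Exchanging the roles of the blocks gives $\Phi\Gamma\Phi^{-1}\subset\E(R)$.

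Let $U\subset D$ be a small disk around $[z_1,z_2]$. Its preimage is an annulus $N$ with core $u$. Replace $N$ by two disks $D_+$ and $D_-$. The result $\bar F$ is a double cover of $\Sig$ branched at $z_3,\dots,z_{2n}$, in which $D_\pm$ are the lifts of $U$. Set
\[ \pi=\pi_1(\bar F\sm D_-,D_+),\qquad \bar\pi=\pi_1(\bar F,D_+). \]
Dragging $D_+$ around a loop $y\in\pi$ gives a diffeomorphism of $F\sm N$, and hence a mapping class $p(y)$ of $F$ which fixes $u$. Modulo powers of $T_u$, the map $p$ is a well-defined homomorphism. If $y$ is simple, then $p(y)=T_{y_1}T_{y_2}^{-1}$, where $y_1,y_2$ are the boundary curves of a neighborhood of $y\cup D_+$. These two curves bound a pair of pants with $u$. Since $T_u\in\Gamma$, we may define a subgroup
\[ \Pi=\{y\in\pi\mid p(y)\in\Gamma\}. \]
It has three properties.

(i) \emph{$\Pi$ contains the kernel of $\pi\to\bar\pi$.} This kernel is generated by the conjugates of a simple loop $\delta$ around $D_-$. Up to powers of $T_u$ we have $p(\delta)=T_d^{\pm1}$, where $d$ bounds a pair of pants with two copies of $u$. For any $x\in\pi$, the curve $p(x)(d)$ also bounds a pair of pants with two copies of $u$. So $x\delta x^{-1}\in\Pi$.

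(ii) \emph{The image $\bar\Pi$ of $\Pi$ is normal in $\bar\pi$.} Represent $x\in\bar\pi$ by a loop which misses the ramification points. Drag $U$ around the projection of this loop by an isotopy of $\Sig$ which fixes $z_3,\dots,z_{2n}$, and lift the isotopy to $\bar F$. The final map is the identity on $D_\pm$. It therefore defines a diffeomorphism $h_x$ of $F$ which fixes $u$ and commutes with $\eta$. Thus $h_x$ preserves $V$ and normalizes $\Gamma$. Since $h_x\,p(y)\,h_x^{-1}=p(h_x(y))$, it preserves $\Pi$. On $\bar\pi$ it acts as conjugation by $x^{\pm1}$.

(iii) \emph{$\bar\Pi$ contains the conjugacy class of every $c\in V$ which misses $N$.} Join $D_+$ to $c$ by an embedded arc, and let $y$ be the resulting simple loop. One of $y_1,y_2$ is isotopic to $c$, so $y\in\Pi$.

We claim that $\Pi$ and $\Phi(\Pi)$ generate $\pi$. By (i) and (ii), it suffices to show that the quotient of $\bar\pi$ by the normal subgroup $\bar\Pi\cdot\Phi(\bar\Pi)$ is trivial. The preimage of $D$ in $\bar F$ deformation retracts onto $c_3\cup\dots\cup c_{2n-1}$. Killing these curves therefore leaves $\pi_1(\Sig)*\pi_1(\Sig)$. Write $x'$ and $x''$ for the two copies of $x\in\pi_1(\Sig)$. If $x$ is one of the standard generators, there is an embedded arc in $\Sig\sm U$ from $z_3$ to $z_4$ which leaves $D$ just once, to run around $x$. Its preimage gives the relation $x'=x''$, and the image of that curve under $\Phi$ gives $\vp(x)'=x''$. What remains is a quotient of
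\[ \pi_1(\Sig\sm D)/\la\!\la x^{-1}\vp(x)\ra\!\ra=\pi_1(S^3)=1. \]
This proves the claim. Hence $p(y)\in\E(R)$ for all $y\in\pi$.

A curve $v$ which meets $u$ once determines an embedded arc in $\bar F$ from $D_+$ to $D_-$, and so does $c_2$. Drag $D_+$ along the first arc into a collar of $\bd D_-$, and then back along the second. The resulting $p(y)$ takes $v$ to $c_2$, up to a power of $T_u$. As $T_u$ and $T_{c_2}$ lie in $\E(R)$, so does $T_v$. Now apply Lemma~\ref{spread}.
\end{proof}

The same calculation shows that $H_1(F;\Z_2)$ is spanned by $V\cup\Phi V$. It is also spanned by $V$ together with either $H_1(\Sig';\Z_2)$ or $H_1(\Sig'';\Z_2)$.

We next determine which curves $a[j]$ are vanishing in $R$. By Theorem~\ref{flex}, the subgroup $\tE(R)\cap H^1(F;\Z)$ is invariant under $\Mod(F)$. So it equals $rH^1(F;\Z)$ for some $r\ge0$.

Let $a$ be oriented and nonseparating. Some element of $\tE(R)$ takes $c_1[0]$ to a curve $a[j]$, which is then vanishing. If $a[j']$ is also vanishing, then $\tau(a,j)\tau(a,j')^{-1}=((j-j')\la\,\cdot\,,a\ra,\id)$ lies in $\tE(R)$, so $r$ divides $j-j'$. Conversely, $rH^1(F;\Z)$ moves $a[j]$ to every $a[j+ir]$. Thus there is a residue $w(a)\in\Z/r$ such that
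\[ a[j]\text{ is vanishing in }R\iff j\equiv w(a)\pmod r. \]
It behaves like the generalized winding numbers of \cite{HJ}.

\begin{lem}\label{w}
\begin{enumerate}
\item $w(T_a^j(b))=w(b)+j\la b,a\ra w(a)$.
\item If a pair of pants has connected complement and oriented boundary $a-c-c'$, then $w(a)=w(c)+w(c')-1$.
\item If $r$ is even, then $n$ is even and $w+1 \pmod 2$ is a quadratic form on $H_1(F;\Z_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply $\tau(a,i)^j\in\tE(R)$, where $i\equiv w(a)$.

For (2), recall that the curves of $V\cup\Phi V$ which miss $N$ normally generate $\bar\pi$. So one of them, $c$, is nonseparating in $\bar F$. Joining it to $c'=u$ gives a pair of pants with connected complement, for which (2) holds by Lemma~\ref{pants}. Any other such pair of pants is the image of this one under some $f$. A lift $(\theta,f)\in\tE(R)$ adds $\theta(a)=\theta(c)+\theta(c')$ to both sides of the equation.

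For (3), let $q$ be the quadratic form which agrees with $w+1$ on a geometric symplectic basis. By (2) they agree on the remaining Lickorish curves. Comparing (1) with $q(T_a^{\pm1}(b))=q(b)+\la b,a\ra(q(a)+1)$, we see that they agree on all nonseparating curves. The disjoint curves $c_1,c_3,\dots,c_{2n-1}$ have $q=1$ and together bound a subsurface. So $n$ is even.
\end{proof}

Suppose that $a$ and $b$ meet once. By (1), the moves $(a,b)\mapsto(a,T_a^{\pm1}(b))$ and $(a,b)\mapsto(T_b^{\pm1}(a),b)$ let us run the Euclidean algorithm on integer lifts of $w(a)$ and $w(b)$. After finitely many moves one of the two curves has $w=0$.

\section{How to untwist $Y(n;K_1,K_2)$}

In this section $g\ge1$. For any identification $f$ of the fibers,
\[ Y(n;K_1,K_2)=[M+\Phi_1M+fM+f\Phi_2M]. \]
Our plan is to change these four blocks one at a time, using the other three.

We first deal with spin structures. A spin structure on $[Q]$ induces a quadratic form on $H_1(F;\Z_2)$ which is $1$ on every vanishing curve (see \cite{St}). Call a form $q$ and a translate $fM$ \textbf{compatible} if $q=1$ on $fV$. If $n$ is odd there are no compatible forms, by the last step in the proof of Lemma~\ref{w}. If $n$ is even then $E(n)_K$ is spin, being homeomorphic to $E(n)$. We get a form $q_K$ compatible with both $M$ and $\Phi M$. It is the only one, since $V\cup\Phi V$ spans. Write $\Mod[q]$ for the stabilizer of $q$.

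\begin{lem}\label{forms}
The diffeomorphisms commuting with $\eta$ act transitively on the forms compatible with $M$. Any two translates of $M$ which are compatible with a form $q$ differ, as blocks, by an element of $\Mod[q]$.
\end{lem}
\begin{proof}
A form compatible with $M$ is determined by its restriction to $H_1(\Sig';\Z_2)$. Let $x$ be a loop in $\bar F$ which misses $\Sig''$. The map $h_x$ of \S3 sends $b\in H_1(\Sig';\Z_2)$ to $b+\la b,x\ra u$. So it changes the restriction of the form by $\la\,\cdot\,,x\ra$, and every linear functional arises in this way.

If $fM$ and $f'M$ are compatible with $q$, choose $h$ commuting with $\eta$ such that $q\circ f'h=q\circ f$. Then $f'hf^{-1}\in\Mod[q]$ takes $fM$ to $f'hM$. By Lemma~\ref{M}, this is the same block as $f'M$.
\end{proof}

We need two facts about $\Mod[q]$. First, it is transitive on the nonseparating curves with a given value of $q$. This follows from Witt's theorem, because the stabilizer of a nonseparating curve surjects onto the stabilizer of its class in $\mathrm{Sp}(2G,\Z_2)$. The second fact is the following.

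\begin{thm}[Hamenst\"adt \cite{H}]\label{ham}
Suppose that $G\ge4$, or that $G=3$ and $q$ has Arf invariant $1$. Then $\Mod[q]$ is generated by the twists about a finite system of curves whose union is connected, and any two of which meet at most once.
\end{thm}

These curves are necessarily nonseparating and have $q=1$. The theorem applies to $q_K$. Indeed, for $n$ even, $G=3$ only when $n=2$ and $g=1$. The form $q_K$ is invariant under $\eta$, which is the monodromy around a singular fiber. So the contributions of $\Sig'$ and $\Sig''$ to the Arf invariant cancel, and $c_1,c_2$ contribute $1$.

\begin{prop}\label{three}
Let $M'$ be any translate of $M$, and let $Q=R+M'$. If $n$ is even and $M'$ is compatible with $q_K$, then $\E(Q)\supset\Mod[q_K]$. In all other cases $\E(Q)=\Mod(F)$.
\end{prop}
\begin{proof}
Curves with $w=0$ are vanishing in $Q$, so their twists lie in $\E(Q)$. The block $M'$ has two vanishing curves which meet once, and the twists about them preserve the set of curves vanishing in $M'$. The Euclidean algorithm therefore gives a nonseparating curve $u'$ which is vanishing in $M'$ and has $w(u')=0$.

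Let $v$ meet $u'$ once. We claim that
\begin{equation}\label{even}
T_v\in\E(Q)\quad\text{if }\ w(v)\in2\,(\Z/r).
\end{equation}
The complement of a neighborhood of $u'\cup v$ has genus at least $2$. It contains two disjoint one-holed tori, and each of these contains a nonseparating curve with $w=0$. Join the two curves by a pair of pants in this complement. By Lemma~\ref{w}(2), its third boundary curve $b$ has $w(b)=-1$.

Since $F\sm(b\cup u')$ is connected, there is a pair of pants with connected complement and boundary $a-b-u'$, for a suitable orientation of $u'$. Now $b[-1]$ is vanishing in $R$, and $u'[-1]$ is vanishing in $M'$. Hence $T_a\in\E(Q)$ by Lemma~\ref{pants}. Moreover $w(a)=-2$ and $\la v,a\ra=\pm1$. So $w(T_a^j(v))=0$ for some $j$, and \eqref{even} follows.

If $r$ is odd, \eqref{even} and Lemma~\ref{spread} give $\E(Q)=\Mod(F)$. If $r$ is even, then $n$ is even and $w+1=q_K$, by Lemma~\ref{w}(3) and the uniqueness of $q_K$. By transitivity we may assume that the system of Theorem~\ref{ham} contains $u'$. Lemma~\ref{spread}, applied to the nonseparating curves with $q_K=1$, gives $\E(Q)\supset\Mod[q_K]$. If $M'$ is not compatible with $q_K$, then $\E(Q)$ also contains the twist about a nonseparating curve with $q_K=0$. By transitivity it then contains all nonseparating twists.
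\end{proof}

We can now classify the manifolds of the third construction.

\begin{thm}\label{main}
Fix $n\ge2$ and $g\ge1$. Let $K_1,K_2$ range over all fibered knots of genus $g$, and form $Y(n;K_1,K_2)$ using any orientation-preserving identification of the fibers. If $n$ is odd, all these manifolds are diffeomorphic. If $n$ is even, two of them are diffeomorphic if and only if both are spin or neither is, and both cases occur.
\end{thm}
\begin{proof}
Fix a fibered knot $K_0$ of genus $g$, and put $B_0=\Phi_0M$. Write
\[ Y=[M+B+M'+M''], \]
where $B=\Phi_1M$ and $M',M''$ are translates of $M$. Every translate has a section. So Lemma~\ref{sec}(2) allows us to change any one block by an element of the group $\E$ of the sum of the other three. Consider the sequence
\begin{multline}\label{moves}
[M+B+M'+M'']\cong[M+B+M'+B_0]\\
\cong[M+M^*+M'+B_0]\cong[M+M^*+M+B_0],
\end{multline}
where $M^*$ is a translate to be chosen. The three steps use the groups
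\[ \E(M+B+M'),\qquad \E(M+B_0+M'),\qquad \E(M+B_0+M^*). \]
If $n$ is odd, all three are $\Mod(F)$ by Proposition~\ref{three}. Thus \eqref{moves} holds with $M^*=M$, and its last term does not depend on $Y$.

Let $n$ be even, and put $q=q_{K_0}$. By Lemma~\ref{forms}, there is an $h$ commuting with $\eta$ which carries $q_{K_1}$ to $q$. Translate all four blocks by $h$. This changes neither $Y$ nor the block $M$. Afterwards $B$ is compatible with $q$, and Proposition~\ref{three} holds for $M+B$ with the form $q$.

Suppose that $M'$ and $M''$ are both compatible with $q$, and take $M^*=M$. All the blocks in \eqref{moves} are then compatible with $q$, and all three groups contain $\Mod[q]$. So \eqref{moves} holds by Lemma~\ref{forms}.

Otherwise we may assume that $M'$ is not compatible with $q$. Take for $M^*$ a translate, fixed once and for all, which is not compatible with $q$. All three groups are now $\Mod(F)$, and again \eqref{moves} holds.

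Thus each of the two cases gives a single diffeomorphism type. In the second case $Y$ is not spin, since the induced form would have to be $q$. This case occurs, because $f$ can take $c_1$ to a nonseparating curve with $q_{K_1}=0$. The sum of two copies of $E(n)_{K_0}$ by the identity is spin, so it belongs to the first case.
\end{proof}

Both types can occur even when $f$ is the identity. The forms $q_K$ and $q_K\circ\Phi$ agree on $V$ and on $\Sig''$, so they are equal. As $\vp-1$ is invertible on homology, $\Sig'$ has just one $\vp$-invariant quadratic form, namely the Seifert form of $K$ modulo $2$. So for even $n$ and $f=\id$, the manifold $Y(n;K_1,K_2)$ is not spin if the two knots have different Arf invariants.

\section{Lefschetz fibrations on Horikawa surfaces}

Now take $g=0$ and $n=G+1\ge4$. The fibration on $M$ deforms to a Lefschetz fibration whose monodromy group is the hyperelliptic group $\mathcal H$, the centralizer of $\eta$ (see \cite{GS}). The manifold $H_G=[M+M+M]$ is the resolved double cover of $S^2\x S^2$ branched along $6$ fibers of one ruling and $2n$ of the other. It is a simply connected minimal surface of general type with $c_1^2=4n-8$ and $\chi=2n-1$, that is, a Horikawa surface.

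By Theorem~\ref{flex} and Lemma~\ref{sec}, $[M+M+fM]$ is diffeomorphic to $H_G$ for every $f$. To distinguish the resulting fibrations we use the Johnson homomorphism, following \cite{LS}.

\begin{thm}
For each $G\ge3$, the smooth manifold $H_G$ admits infinitely many pairwise nonisomorphic Lefschetz fibrations of genus $G$ over $S^2$.
\end{thm}
\begin{proof}
Let $\mathcal I$ be the Torelli group, and let $J:\mathcal I\to\Lambda=\bigwedge^3H_1(F)/H_1(F)$ be the Johnson homomorphism \cite{J}. It is $\Mod(F)$-equivariant, $\Lambda$ is free abelian, and there is an $f\in\mathcal I$ with $J(f)\ne0$. Since $\eta$ acts on $\Lambda$ by $-1$, we have $J(\mathcal H\cap\mathcal I)=0$.

For $j\ge1$, the monodromy group $\Gamma_j$ of $[M+M+f^jM]$ is generated by $\mathcal H$ and $f^j\mathcal Hf^{-j}$. The subgroup $J^{-1}(j\Lambda)$ is normal in $\Mod(F)$ and contains $f^j$. Hence $\Gamma_j\subset\mathcal H\cdot J^{-1}(j\Lambda)$, and so $J(\Gamma_j\cap\mathcal I)\subset j\Lambda$. This image is nonzero, because $J(f^j\eta f^{-j}\eta^{-1})=2jJ(f)$.

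There is therefore a largest integer $d_j$ with $J(\Gamma_j\cap\mathcal I)\subset d_j\Lambda$, and $d_j\ge j$. It depends only on the conjugacy class of $\Gamma_j$, so it is an invariant of the fibration.
\end{proof}

\section{Constructions I and II}

We recall the definitions from \cite[\S\S2, 4, 5]{FS}. Let $K_g$ be the $(2g+1,-2)$ torus knot, and let $M_{K_g}$ be its $0$-surgery. The monodromy $\vp_g$ is a product of twists about a chain $a_1,\dots,a_{2g}$. The fiber sum $Y_{k,g}$ of $k$ copies of $S^1\x M_{K_g}$ is a $\Sig_g$-bundle over $\Sig_k$. It has a section of square $0$, and its monodromies are powers of $\vp_g$. The section of $Y_{1,g}$ is the torus $S_1=S^1\x\mu$, where $\mu$ is a meridian.

Let $L=\{k_1,\dots,k_l\}$ be a list of positive integers with sum $k$. The manifold $Y'_{1,g,L}$ is obtained by summing $l$ fibers of $Y_{1,g}$ with the sections of the $Y_{g,k_i}$. It contains a surface $S'=S_1\#\Sig_{k_1}\#\cdots\#\Sig_{k_l}$. Given a surface $C\subset X$ of genus $k+1$ and square $0$, one sets
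\[ Z(X,C,g)=X\#_{C=S}Y_{k+1,g},\qquad Z'_{1,g,L}(X,C)=X\#_{C=S'}Y'_{1,g,L}, \]
where $S$ is the section. Performing $(-1/m_i)$-surgeries on push-offs of the tori $S^1\x a_i\subset Y_{1,g}$ turns the second manifold into $Z'_{1,g,L}(X,C;\bm)$.

A \emph{vanishing disk} for a curve on $C$ is a disk in the exterior of $C$, bounded by a copy of the curve on a push-off of $C$, and of self-intersection $-1$ relative to that push-off. We use the push-offs which the gluing matches with the standard ones of $S$ or $S'$. The pair $(X,C)$ is \emph{complementary} to $Y'_{1,g,L}$ if the curves of the chains on the $\Sig_{k_i}$ have vanishing disks. This is the hypothesis under which the Seiberg--Witten invariants are computed in \cite{FS}.

Replacing the bundles by products gives
\[ Y^0=Y_{1,g}\#_{\Sig_g}(\Sig_g\x\Sig_k), \]
which contains $S^0=S_1\#\Sig_k$. Neighborhoods of $S$, $S'$ and $S^0$ are naturally identified. Let $Z^0(\bm)$ be the result of summing $X$ with $Y^0$ by the same gluing and performing the same surgeries.

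\begin{thm}\label{II}
\begin{enumerate}
\item If $(X,C)$ is complementary to $Y'_{1,g,L}$, then $Z'_{1,g,L}(X,C;\bm)$ is diffeomorphic to $Z^0(\bm)$. In particular it does not depend on $L$.
\item If $\mu$ has two disjoint vanishing disks, then $Z(X,C,g)$ is diffeomorphic to $Z^0({\bf 0})$.
\end{enumerate}
\end{thm}
\begin{proof}
Every integral class of degree one on a closed surface is dual to parallel copies of a nonseparating curve $\delta$. So a bundle whose monodromies are powers of $\vp_g$ is obtained from the product by cutting along parallel walls $\delta\x(\text{fiber})$ and regluing each wall by a single twist $T_{a_j}^{\pm1}$. Suppose that the curve $a_j$ on the outermost wall bounds a disk of self-intersection $-1$ whose interior misses the walls. Then Lemma~\ref{fish}, applied to the manifold cut open along that wall, lets us undo the regluing. If such disks exist for all $j$, we can remove the walls one after another.

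In (1) the walls lie in the summands $Y_{g,k_i}$, with $\delta\subset\Sig_g$. Choose an arc in $\Sig_g$ from the outermost copy of $\delta$ to the boundary of the neighborhood of $S'$. The required disk is the union of $(\text{arc})\x a_j$ with the vanishing disk of $a_j$ in $X$. It misses the surgery tori.

In (2) the walls lie in $\Sig_k\x\Sig_g$, with $\delta\subset\Sig_k$. The curve $a_j$ runs through two adjacent bands of the standard Seifert surface of $K_g$. It bounds a disk $\Delta\subset S^3$ which meets $K_g$ twice, and its surface framing differs by $\pm1$ from the framing given by $\Delta$. Place the twice-punctured disk in $\{t_0\}\x(S^3\sm K_g)$, away from the fiber sum, and cap its two meridians with the given vanishing disks. Then add an annulus $\beta\x a_j$. Here $\beta$ is an arc in the base which runs from $\{t_0\}\x\mu$ along the $S^1$ factor to the fiber sum, and from there to $\delta$.

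Consider the union of the annulus and the punctured disk. It has a nonvanishing normal field which is $\bd_t$ along the meridians and is the $\Delta$-framing at the end of the annulus. Relative to the surface framing, its self-intersection is therefore $\pm1$. The arc $\beta$ can leave in either direction. Reflection in $t_0$ exchanges the two directions and reverses orientation, so both signs occur. With the sign $+1$, the capped disk has self-intersection $1-2=-1$.
\end{proof}

Part (1) is consistent with the characteristic numbers. Counting Euler characteristics gives $c_1^2=c_1^2(X)+8gk$ for every $L$, so the length of $L$ should not appear in the formulas at the end of \cite[\S5]{FS}.

Finally, we check the hypotheses in the example of \cite{FS} in which $X=E(k+2)$ and $C$ is a fiber of genus $k+1$. The exterior of $C$ is the block $M+M$ of \S3, for the unknot and $n=k+2$. Glue so that the chain on $\Sig_k$ goes to $c_1,\dots,c_{2k}$ and $\mu$ goes to $c_{2k+2}$. By Lemma~\ref{M}, whose proof does not need $G\ge3$, each of these curves has a vanishing disk in each copy of $M$. So both parts of Theorem~\ref{II} apply with $L=\{k\}$.

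Suppose in addition that $k\ge3$ is odd, so that $r$ is odd by Lemma~\ref{w}(3). Let $F_0$ be a regular neighborhood of $c_1\cup\dots\cup c_{2k}$. For any $L$, the chains on the $\Sig_{k_i}$ form a basis of $H_1(F_0;\Z)$. Every nonseparating curve $x$ in $F_0$ cobounds a genus one subsurface of $F_0$ with a homologous curve $x'$. Cutting this subsurface into two pairs of pants and applying Lemma~\ref{w}(2) gives $w(x')-w(x)=\pm2$. Thus $T_{x'}T_x^{-1}$ acts trivially on homology and changes $w(b)$ by $\pm2\la b,x\ra$.

Since $2$ is invertible modulo $r$, a product of such maps carries all the chain curves to curves with $w=0$. Composing the gluing with this product makes $(X,C)$ complementary to $Y'_{1,g,L}$. It does not change $Z^0(\bm)$, because a diffeomorphism supported in the summand $\Sig_k$ extends over $Y^0$ as a product. We have proved:

\begin{cor}
Let $X=E(k+2)$, with $C$ and the gluings as above. For all $g,k\ge1$, the manifolds $Z(X,C,g)$ and $Z'_{1,g,\{k\}}(X,C)$ are diffeomorphic. If $k\ge3$ is odd, then every list $L$ with sum $k$ satisfies the complementarity hypothesis, and for each $\bm$ the manifolds $Z'_{1,g,L}(X,C;\bm)$ are all diffeomorphic.
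\end{cor}

\end{document}
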